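# Complex Lagrangian singularities of 2D Euler flow without escape to infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a two-dimensional periodic Euler flow with trigonometric-polynomial initial data can have complex Lagrangian singularities at which the fluid particle has finite position and velocity. The same flow has Eulerian singularities at which the vorticity is bounded. This disproves two conjectures of Matsumoto, Bec and Frisch. For this flow we also prove, at short times and in one coordinate direction, their numerical finding that Lagrangian singularities are closer to the real domain than Eulerian ones.

## 1. Introduction

A periodic solution of the 2D Euler equation with entire initial data stays analytic for all time [2], but its continuation to complex space may have singularities. Their distance from the real domain can be read off the Fourier spectrum [3]. For several trigonometric-polynomial data, high-precision computations indicate that the vorticity is infinite at these singularities [4–7]. Since particles carry their vorticity, this suggests that the particles concerned started at complex infinity.

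Singularities can also be sought in Lagrangian coordinates. Pauls and Matsumoto [8] found them explicitly for a steady cellular flow; see also Shnirelman's example in [9]. There the Eulerian velocity is entire, so a singularity requires a particle to escape to infinity. Matsumoto, Bec and Frisch [1] computed two unsteady flows and found the Lagrangian analyticity strip narrower than the Eulerian one. They tentatively proposed the following picture for all entire periodic data.

* **(A)** A Lagrangian singularity at time $t$ is a particle that reaches complex infinity at time $t$.
* **(B)** The vorticity is infinite at Eulerian singularities, which therefore correspond to particles initially at infinity.

Related rigorous work treats the short-time persistence of a given Lagrangian radius [9], singularities already present in the data [10], and complex-valued data [11]. As far as we know, neither (A) nor (B) has been decided, and the inequality between the strips has not been proved for an unsteady flow.

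We show that both statements fail, at short times, for the initial stream function
$$\psi|_{t=0}=(\sin 2x_1+B\sin x_1)\sin x_2,\qquad B>0. \tag{1}$$
Particles arriving from infinity carry a square-root singularity of the vorticity along a curve. One complex characteristic of the Laplacian is tangent to that curve. It transmits a singularity of the velocity into a region filled with particles of finite origin, and an outgoing particle meets it before it can escape.

Several ingredients are borrowed. Invariant real planes in complex space were used in [5,6]. Treating an elliptic equation along complex characteristics is classical [12], and singularities on tangent characteristics go back to Leray [13]. We use tangential derivatives in the manner of Chemin [14], and an elementary form of velocity averaging [15].

Section 2 constructs the solution on a real plane in complex space. Section 3 identifies its singularities, and Section 4 discusses what remains open.

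## 2. Solution on a real slice of the complex domain

### 2.1 Reduction to a wave–transport system

We write $u=(-\partial_2\psi,\partial_1\psi)$ and $\omega=\Delta\psi$. The solution remains odd in $x_1$ and in $x_2$. Hence $\psi$ is imaginary on the slice $(x_1,x_2)=(iy,x)$ with $y,x$ real, and the slice is invariant under the complexified flow. Put
$$\tau=\ln t,\quad \epsilon=t^{1/2},\quad Y=2y+\tau,\quad \Psi=-2it\psi,\quad \Omega=\tfrac{it}{2}\omega,\quad \ell_\pm=\partial_Y\pm\tfrac12\partial_x .$$
The Euler equation becomes the real system
$$\ell_+\ell_-\Psi=\Omega,\qquad D\Omega=\Omega,\qquad D=\partial_\tau+V\cdot\nabla,\qquad V=(V^Y,V^x)=(1-\Psi_x,\Psi_Y). \tag{2}$$
It has the solution $\Psi_0=e^Y\sin x$, with velocity $V_0$. Setting $\Psi=\Psi_0+\phi$, $W=\ell_+\ell_-\phi$ and $f_\pm=\ell_\mp\phi$, we get
$$\ell_\pm f_\pm=W,\qquad DW=W+F,\qquad F=\tfrac54e^Y(\phi_x\sin x-\phi_Y\cos x). \tag{3}$$

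The field $V_0$ has a saddle at the origin, with unstable curve
$$Y=\Gamma(x)=\ln(x/\sin x),\qquad \Gamma''\ge\tfrac13 .$$
The entire function $S_0=\sin(x-\Psi_0)/\Psi_0$ satisfies $V_0\cdot\nabla S_0=-S_0$. It is positive below this curve and equals $1+e^{-Y}$ on $x=\pi$. On the curve, $S_0=0$ and $\partial_YS_0=-1$.

Define $x_T\in(3\pi/4,\pi)$ by $\Gamma'(x_T)=2$. At $p_T=(\Gamma(x_T),x_T)$ the curve is tangent to $\ell_+$. We call its part $|x|\le x_T$ *the arc*. Let $G$ be the even $2\pi$-periodic function equal to $\Gamma$ on $[0,x_T]$ and to the tangent line on $[x_T,\pi]$. Put
$$Y_P=G(\pi)=\Gamma(x_T)+2(\pi-x_T),\qquad h=Y-G(x).$$
The height $h$ is nondecreasing along $\ell_\pm$.

The coordinate $z=Y-2x$ is constant along $\ell_+$, and
$$V\cdot\nabla z=1-2\ell_+\Psi,\qquad \ell_+^2\Psi_0=e^Y(\tfrac34\sin x+\cos x)<0\quad\text{for }\tfrac{3\pi}4\le x\le\tfrac{3\pi}2. \tag{4}$$
It follows that
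$$V_0\cdot\nabla h=1-e^hg(x),\qquad g=1\ \text{ on }[0,x_T],\qquad 1-g\gtrsim x-x_T\ \text{ on }[x_T,\pi]. \tag{5}$$

### 2.2 Short-time expansion

Let $\psi'=\psi-\sin2x_1\sin x_2$ and $\omega'=\Delta\psi'$.

**Lemma 1.** *Let $1<\gamma<2$ and $w(k)=\max(|k_1|/2,|k_2|/\gamma)$. For small $T$, the solution is holomorphic in $|t|<T$, and for $|t|\le T$,*
$$\sum_k|\hat\omega'_k(t)|\,(\gamma^3T)^{-w(k)}\le C_\gamma T^{-1/\gamma}.$$

*Proof.* With $u_s$ the velocity of the steady part,
$$\partial_t\omega'=-u_s\cdot\nabla(\omega'+5\psi')-u'\cdot\nabla\omega'.$$
Along a complex ray, with $s=|t|$, put $e^{-\rho}=(\gamma^3-\gamma^2)T+\gamma^2s$. Let $E=\sum|\hat\omega'_k|e^{\rho w(k)}$, and let $E_1$ be the same sum with an extra factor $w(k)$.

Only modes with $k_1k_2\ne0$ occur, and $|1-5/|k|^2|\le1$ unless $|k|^2=2$. The steady part has modes $q=(\pm2,\pm1)$ of amplitude $1/4$. The two with $q_1k_1>0$ raise $w(k)$ by at most $1$, and the other two by at most $1/\gamma$. For each pair, $\frac14\sum|q\wedge k|\le\gamma w(k)$. Hence
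$$\frac{dE}{ds}\le\big[-\gamma^2e^\rho+\gamma e^\rho+\gamma e^{\rho/\gamma}+CE\big]E_1+Ce^\rho E .$$
Here $E(0)\le C_\gamma T^{-1/\gamma}$, $e^\rho\ge(\gamma^3T)^{-1}$ and $\int e^\rho ds\le C_\gamma$. For small $T$ the bracket therefore stays negative. The estimate is uniform for Galerkin truncations, and the lemma follows. ∎

The coefficient of $t^n$ in $\psi$ has $|k_1|\le2n+2$. It contributes to $\Psi$ the monomials $t^{n+1}e^{k_1y}=\epsilon^{2n+2-k_1}e^{k_1Y/2}$. Given $Y<0$, choose $\gamma$ with $Y<-4\ln\gamma$, and then $T$ small. By Cauchy's estimates, the series converges absolutely near $(Y,x)$ for $|\epsilon|^2\le T/\gamma$. The terms of order $\epsilon^0$ involve only the steady modes. Thus $\phi$ is holomorphic in $(\epsilon,Y,x)$ near each real point with $\epsilon=0$ and $Y<0$, and
$$\phi=B\epsilon\,\phi_1(Y,x)+O(\epsilon^2),\qquad \phi_1=e^{Y/2}\sin x+\cdots . \tag{6}$$

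**Lemma 2.** *The function $W_1=\ell_+\ell_-\phi_1$ satisfies $\partial_x\partial_YW_1(Y,0)\sim C_*|Y|^{-1/2}$ as $Y\uparrow0$, with $C_*>0$.*

*Proof.* Write $W_1=\sum W_{n,k}e^{\mu_nY}\sin kx$, where $\mu_n=n+\frac12$, $1\le k\le n+1$ and $k\equiv n+1 \pmod 2$. By the linearization of (3), $W_{n,k}$ contributes
$$\frac{\beta_{n,k}(\mu_n\mp k)}{2(n+1)}\,W_{n,k}\quad\text{to }W_{n+1,k\pm1},\qquad \beta_{n,k}=1-\frac5{(2n+1)^2+k^2}.$$
From $W_{0,1}=\frac12$ we get $W_{1,2}=\frac3{16}$, $W_{2,1}=\frac{21}{208}$ and $W_{2,3}=-\frac3{208}$.

For $n\ge2$ put $kW_{n,k}=A_n\pi_{n,k}$, with $A_2=\frac3{52}$ and $A_{n+1}=A_n(n-\frac12)/(n+1)$. Then $n^{3/2}A_n$ has a positive limit. At each step, $\pi_{n,k}$ is multiplied by $\beta_{n,k}\in(0,1)$ and split between $k\pm1$ with weights
$$P^\pm_{n,k}=\frac{(\mu_n\mp k)(k\pm1)}{2k(\mu_n-1)},\qquad P^++P^-=1 .$$
From $\pi_{2,1}=\frac74$ and $\pi_{2,3}=-\frac34$ we find
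$$\pi_{3,2}=\tfrac{147}{104}-\tfrac{319}{408}>0.63,\qquad \pi_{3,4}=\tfrac{29}{204}<\tfrac17 .$$

The only negative weight is $P^+_{n,n+1}$, and its modulus is at most $\frac18$ for $n\ge3$. So the entries $\pi_{n,n+1}$ decay geometrically. They feed the other entries a total of modulus at most $\frac98\cdot\frac87\cdot\frac17=\frac9{49}$.

The other entries evolve with nonnegative weights, and the fraction of their mass that survives is at least $1-5\sum_{n\ge3}(2n+1)^{-2}\ge\frac7{12}$. Hence $\sum_k\pi_{n,k}$ converges to a limit at least $0.63\cdot\frac7{12}-\frac9{49}>0$. Therefore $\mu_n\sum_kkW_{n,k}\sim Cn^{-1/2}$ with $C>0$. Multiplying by $e^{\mu_nY}$ and summing proves the lemma. ∎

### 2.3 Continuation along characteristics

We solve (3) in $Y\ge-1$, with data on $Y=-1$ taken from (6). We also define $S$ by
$$DS=-S,\qquad S=S_0\ \text{ on }Y=-1 .$$
The *sides* of a point $p$ are the segments $p-d\,\ell_\pm$, $d\ge0$, down to $Y=-1$. They bound a triangle $\Delta(p)$. A time-dependent region is *backward closed* if it contains the triangle and the backward trajectory of each of its points.

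**Lemma 3.** *(a) On a compact backward closed region, a smooth solution is determined by its data. All its derivatives are bounded in terms of the data and $\sup|\nabla W|$. It is analytic in $(Y,x)$ if the data are.*

*(b) For each $\eta>0$ and small $t$, the Euler solution continues analytically to the* core *$\mathcal K_\eta=\{Y\ge-1,\ h\le-\eta\}$. There $\phi$ and $S-S_0$ are $O(\epsilon)$, with all their spatial derivatives.*

*Proof.* We obtain $\nabla\phi$ by integrating $W$ along the sides, so $W\mapsto V$ is bounded in each $C^j$. Picard iteration along trajectories gives local existence in a slab, with $V$ cut off near its top. Gronwall's lemma gives uniqueness in backward closed regions.

Let $M_j(\tau)$ be the maximum, over the region up to time $\tau$, of the spatial derivatives of $\Omega$ of order $j$. For analytic data and $j\ge2$, differentiating (2) gives
$$M_j(\tau)\le A^jj!+C\int_{\tau_0}^\tau\Big[jM_j+\sum_{i=2}^{j}\binom ji(A^ii!+M_i)M_{j-i+1}\Big]d\tau',$$
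where $C$ depends on $M_1$. This inequality is linear in $M_j$, and its analogue for smooth data bounds all derivatives. Since $\sum_i i^{-2}(j-i+1)^{-1}\lesssim1/j$, induction gives
$$M_j\le j!\,j^{-2}\big(A'e^{L(\tau-\tau_0)}\big)^{j-1}$$
for large $A'$ and $L$. This proves (a), which is an instance of propagation of analyticity [16].

For (b), start at time $\tau-L_\eta$ with the true $W$ and $S-S_0$, cut off above $Y=-\frac14$. The data are $O(\epsilon)$, so the slab solution exists and remains $O(\epsilon)$ over this bounded interval. By (5), the region $h\le h_0(\tau')$, with $h_0\le-\eta$ and $\dot h_0=\frac12(1-e^{-\eta})$, is backward closed. For large $L_\eta$ it starts empty and ends as $\mathcal K_\eta$. By (a), the solution is analytic there and agrees with the true one near $Y=-1$. ∎

### 2.4 Estimates up to the boundary

Let $\Sigma(p)=\min_{\Delta(p)}S$.

**Proposition 4.** *For small $t$, the solution continues analytically to a backward closed region $\mathcal D=\{-1\le Y<G_t(x)\}$, with $G_t=G+O(\epsilon)$. In $\mathcal D$ we have $\Sigma>0$, and $\Sigma\to0$ at the upper boundary. Moreover,*
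$$|\nabla\phi|+|W|+|S-S_0|+|\nabla(S-S_0)|\le C\epsilon,\qquad |\nabla W|\le C\epsilon S^{-1/2}.$$

*Proof.* Fix a small $\eta$. For $\theta>0$, consider the union of $\mathcal K_\eta$ and the *layer* $\{h>-\eta,\ \epsilon\Sigma\ge\theta\}$. The layer is empty at early times. We prove estimates uniform in $\theta$, taking $0\le x\le\pi$ by symmetry.

Near the arc, define
$$J=-S_Y,\quad m=S_x/J,\quad Z=\partial_x+m\partial_Y,\quad \kappa=Zm,\quad \sigma=ZV^x,\quad c_\pm=1\mp m/2,\quad c=c_+ .$$
Thus $Z$ is tangent to the level curves of $S$. An index $0$ denotes the same quantities built from $S_0$ and $V_0$. On the arc, $J_0=\sigma_0=1$, $m_0=\Gamma'$ and $\kappa_0=\Gamma''$.

Let $R$ be the part of the layer where $x\le x_T+r$ and $c+\Lambda S\ge0$, together with its mirror image. Here $\Lambda$ is a large absolute constant and $r$ a small one. Let $R'$ be the rest of the layer. We assume
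$$|\nabla W|\le N\epsilon S^{-1/2},\qquad |S-S_0|+|\nabla(S-S_0)|\le\epsilon^{1/2}\qquad\text{in the layer}, \tag{H1}$$
$$|ZW|+|Z^2W|\le N\epsilon,\qquad |\nabla^2W|\le N\epsilon S^{-3},\qquad |\nabla(m-m_0)|\le\epsilon^{1/2}\qquad\text{in }R. \tag{H2}$$

Let $C_\eta\le N$ bound the constants coming from the core, and put $N'=C_\eta+\eta^{1/4}N$. Constants in $\lesssim$ are independent of $\eta$, $N$ and $\theta$. The time $t$ is small in terms of $\eta$ and $N$. We shall recover (H1) and (H2) with $N$ replaced by $CN'$ and $\epsilon^{1/2}$ by $CN'\epsilon$.

**Step 1: geometry.** By (H1), $h\lesssim\epsilon^{1/2}$, so the layer has thickness $O(\eta)$. Integrating $W_Y$ vertically, and then $W$ along the sides, gives
$$|W|+|\nabla\phi|\lesssim N'\epsilon . \tag{7}$$
In $R$ we have $S\lesssim\eta$ and $x\le x_T+O(\eta)$. In $R'$ we have $x\ge x_T-O(\eta)$.

Next,
$$\ell_\pm=c_\pm\partial_Y\pm\tfrac12Z,\qquad \ell_\pm S=-Jc_\pm,\qquad \ell_+c=-\tfrac14\kappa-\tfrac12cm_Y .$$
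Near $p_T$, therefore, $c$ increases at a rate bounded below as one descends an $\ell_+$ side. The same holds for $S$ on an $\ell_-$ side. For large $\Lambda$, the sides of $p\in R$ thus stay in $R$ until they enter the core, which happens at $d\lesssim\eta^{1/2}$. On these parts of the sides,
$$S\gtrsim S(p)+d^2;\qquad\text{and if }c(p)>0,\quad c_\pm\gtrsim c(p)+d,\quad S\gtrsim c(p)\,d . \tag{8}$$

Let $\mathcal N$ be a small fixed ball centred at $p_T$. The $\ell_-$ sides of points in its triple $3\mathcal N$ cross the layer with $S\gtrsim d$, so $|\nabla f_-|\lesssim N'\epsilon$ there. Since $\ell_+^2\phi=\ell_+f_-$, formula (4) shows that $\ell_+^2\Psi$ is bounded and negative, away from zero, in $3\mathcal N$. Using (7) when $p\notin3\mathcal N$, we obtain
$$(V\cdot\nabla z)(p)-(V\cdot\nabla z)(q)\gtrsim x_p-x_q$$
whenever $q\in2\mathcal N$ lies on the $\ell_+$ side of $p$ and $x_p\le3\pi/2$.

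Let $p(\tau)$ be a particle, and let $q(\tau)$ move on its $\ell_+$ side with $\dot x_q=V^x(q)$. Then, in $2\mathcal N$,
$$\frac{d}{d\tau}S(q)=-S+S_Y\big[(V\cdot\nabla z)(p)-(V\cdot\nabla z)(q)\big]\le-S-C^{-1}(x_p-x_q). \tag{9}$$
For $p$ in the layer, the minimum defining $\Sigma(p)$ is attained at $p$, or on a side at a point where $c=0$. Such a point lies in $\mathcal N$, up to reflection. Hence $t\Sigma$ is nonincreasing along trajectories in the layer, and our region is backward closed.

**Step 2: derivatives of $\phi$ in $R$.** We claim that
$$|\nabla^2\phi|+|Z^2\nabla\phi|\lesssim N'\epsilon|c|^{-3/4},\qquad |\nabla^3\phi|\lesssim N\epsilon S^{-5/2}. \tag{10}$$
The last bound follows from (H2) and (8) by integration along the sides.

For $\nabla^2\phi$ we need $\int S^{-1/2}$ over the sides within the layer. By (8), this is $\lesssim\eta^{1/4}c^{-1/2}$ if $c>\Lambda S$. If $|c|\le\Lambda S$, it is $\lesssim S^{-1/2}\lesssim\eta^{1/4}|c|^{-3/4}$.

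For $Z^2\nabla\phi$, fix a sign and write $f=f_\pm$ and $\ell=\ell_\pm$. Put
$$\nu=m/c_\pm,\qquad \hat Z=Z/c_\pm=\partial_x+\nu\ell,\qquad \Xi=\hat Z^2f-W\hat Z\nu .$$
From $[\ell,\hat Z]=(\ell\nu)\ell$ and $\hat Z\nu=\kappa/c_\pm^3$ we get
$$\ell\,\Xi=\hat Z^2W+2(\ell\nu)\hat ZW-(\hat Z\nu)\ell W,\qquad Z^2f=c_\pm^2\Xi+\kappa W\mp\tfrac12\kappa f_x .$$
By (H1) and (H2), $|\ell\,\Xi|\lesssim N\epsilon(c_\pm^{-3}+c_\pm^{-2}S^{-1/2})$. Integrating from the core gives
$$c_\pm^2|\Xi|\lesssim C_\eta\epsilon+N\epsilon\int\big(c_\pm^{-1}+S^{-1/2}\big),$$
with the integral taken along the side. For $f_-$ it is $\lesssim\eta^{1/2}$. For $f_+$ with $c>\Lambda S$ it is $\lesssim\eta^{1/4}c^{-1/2}$, by (8).

In the remaining case $|c|\le\Lambda S$, use $Z=2\ell_+-2c\,\partial_Y$ to write
$$Z^2f_+=2ZW+\kappa\,\partial_Yf_+-4cW_Y+4c^2\partial_Y^2f_+ .$$
This is $O(N\epsilon S^{-1/2})$, which completes the proof of (10).

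Since $ZS=0$ and $DS=-S$, we have $Dm=-\nabla^2\Psi(Z,Z)$. Therefore
$$Dc=2\ell_+^2\Psi+O(|c|\,|\nabla^2\Psi|),$$
which is negative and bounded away from zero when $|c|$ is small. So trajectories enter $R$ only from the core. Also, $\int|c|^{-3/4}d\tau\lesssim1$ on every unit time interval spent in $R$.

**Step 3: transport in $R$.** Incompressibility gives $[D,Z]=-\sigma Z$ and $[D,\partial_Y]=\sigma\partial_Y-V^x_YZ$. Hence
$$\begin{aligned}
DZW&=(1-\sigma)ZW+ZF, & DZ^2W&=(1-2\sigma)Z^2W-(Z\sigma)ZW+Z^2F,\\
D\ln J&=\sigma-1, & D\kappa&=Z^2V^Y-mZ\sigma-2\sigma\kappa,\\
Dm_Y&=-\sigma m_Y-Z\sigma, & DW_Y&=(1+\sigma)W_Y+\mathcal F,
\end{aligned}$$
where $\mathcal F=F_Y-V^x_YZW$. Moreover $\sigma=1+O(\eta)+O(N'\epsilon|c|^{-3/4})$.

Take in turn
$$\xi=ZW,\quad Z^2W,\quad m-m_0,\quad \ln(J/J_0),\quad \kappa-\kappa_0,\quad \partial_Y(m-m_0),\quad S-S_0 .$$
By (10) and the bounds on its predecessors, each satisfies $|D\xi-\lambda\xi|\lesssim N'\epsilon|c|^{-3/4}$. The rates $\lambda$ are $0,-1,-2,0,-3,-1,-1$ respectively, up to errors of the same size as $\sigma-1$. Since $D\epsilon=\epsilon/2$ and $|\xi|\le C_\eta\epsilon$ on entry, all these quantities are $O(N'\epsilon)$.

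To estimate $W_Y$ we use oddness. The functions $\phi_Y$, $W$, $Z\phi_x$ and $m$ vanish on $x=0$, and their $Z$-derivatives have just been bounded. Also
$$\phi_{YY}=W+\tfrac14(Z\phi_x-m\phi_{xY}).$$
Integrating along level curves of $S$ for $x\le1$, and using (7) and (10) for $x\ge1$, we obtain
$$|\phi_Y|\lesssim N'\epsilon x,\qquad |\mathcal F|\lesssim N'\epsilon x|c|^{-3/4}.$$
In particular $V^x/x=1+O(S+N'\epsilon)$. So $xS$ changes by a bounded factor along a trajectory in $R$.

Now put
$$Q=\frac{S^{1/2}W_Y}{\epsilon xJ}.$$
Then $DQ=(1-V^x/x)Q+S^{1/2}\mathcal F/(\epsilon xJ)$, and hence
$$|DQ|\lesssim(S+N'\epsilon)|Q|+N'S^{1/2}|c|^{-3/4}. \tag{11}$$
As $S$ decays exponentially along trajectories, $|Q|\lesssim N'$. Together with $W_x=ZW-mW_Y$, this improves (H1) in $R$.

Finally, let $H=S^3|\nabla^2W|/\epsilon$, using operator norms. Differentiating (3) twice and applying (10) gives
$$DH\le\big(2|\nabla V|-\tfrac52\big)H+CN'|c|^{-3/4}.$$
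At the saddle $|\nabla V_0|=1$. Since $Dx\asymp x$, a trajectory in $R$ spends only a bounded time away from the saddle. So $H\lesssim N'$.

**Step 4: the region $R'$.** By (5), $Dh\ge C^{-1}(x-x_T)_+-C\epsilon^{1/2}$, while $Dx\gtrsim1$ in $\mathcal N$. A particle therefore spends a time $\lesssim\eta^{1/2}$ in $R'$. During that time,
$$|\nabla^2\phi|\lesssim C_\eta\epsilon+N\epsilon(1+I+I').$$
Here $I$ is the integral of $S^{-1/2}$ over the part of the $\ell_+$ side in $\mathcal N$. The term $I'$ is the same integral for the particle's mirror image about $x=\pi$.

We bound $I$ on average in time. Parametrize the side by the moving points $q(\tau)$ of (9). The derivative $\ell_+V^x=\frac12(\ell_+^2\Psi+\Omega)$ is bounded in $3\mathcal N$. So the distances between these points, and their distances $s=x_p-x_q$ to the particle, change by bounded factors. If $\tau_1$ is the end of the time interval, (9) gives $S(q(\tau))\gtrsim s(\tau_1-\tau)$. Hence
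$$\int I\,d\tau\lesssim\iint\frac{ds\,d\tau}{\sqrt{s(\tau_1-\tau)}}\lesssim\eta^{1/4}.$$
The same argument applies to $I'$. Thus $\int|\nabla^2\phi|\,d\tau\lesssim N'\epsilon$. Gronwall's lemma, applied to $DS=-S$ and to
$$D\nabla W=\nabla W-(\nabla V)^{T}\nabla W+\nabla F,\qquad D\nabla S=-\nabla S-(\nabla V)^{T}\nabla S, \tag{12}$$
now improves (H1) in $R'$.

**Step 5: continuation.** Choose $\eta$ with $C\eta^{1/4}\le\frac14$, and then $N=4CC_\eta$. For small $t$, all the hypotheses are strictly improved.

For fixed $\theta$, $\nabla W$ is bounded on our region, so Lemma 3(a) bounds all derivatives. At any time reached, extend the solution smoothly to the slab and solve for a short further time. The hypotheses persist by continuity. The region is then backward closed by Step 1, so the solution on it is analytic and independent of the extension.

The solution thus continues up to a time independent of $\theta$. Let $\theta\to0$. Since $\min_{\Delta(p)}S_0\asymp-h(p)$ for small $|h|$, the boundary $\Sigma=0$ lies at $h=O(\epsilon)$. ∎

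## 3. Results

Let $X(a,t)$ be the Lagrangian map and $u_L=\partial_tX$ the Lagrangian velocity. Let $\delta^{(1)}(t)$ be the largest $\delta$ such that $u(\cdot,t)$ extends holomorphically near $\{|\mathrm{Im}\,x_1|<\delta,\ x_2\in\mathbb R\}$. Define $\delta_L^{(1)}(t)$ in the same way from $u_L$. These widths are the exponential decay rates of the Fourier coefficients in $k_1$.

**Theorem.** *For the data (1) there is $t_0>0$ such that the following hold for $0<t<t_0$.*

*(i) The functions $X$ and $u_L$ continue analytically along the segment $a=(ib,\pi)$, $0\le b<b_*(t)$, where*
$$b_*(t)=\tfrac12\ln\tfrac1t-\tfrac12\ln(1+e^{-Y_P})+o(1)\qquad(t\to0).$$
*As $b\uparrow b_*$, both have finite limits. The position tends to*
$$x_*=(iy_*,\pi),\qquad y_*=\tfrac12\big(\ln\tfrac1t+Y_P\big)+O(t^{1/2}).$$
*However, $|\partial_bu_L|\to\infty$, so $u_L$ is singular at $a_*=(ib_*,\pi)$. For almost every $t$, the map $X$ is also singular at $a_*$.*

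*(ii) The Eulerian solution continues analytically to the points $(iy,x)$ with $0\le2y<\ln\frac1t+G_t(x)$, and there $|\omega|\le C/t$. Every point of the upper boundary with $|x|\le2$ is a singularity of $\omega$. The boundary point $x_*$ is a singularity of $u$, and it is occupied by the particle with finite label $a_*$.*

*(iii) As $t\to0$,*
$$\delta^{(1)}(t)=\tfrac12\ln\tfrac1t+o(1),\qquad \delta^{(1)}(t)-\delta^{(1)}_L(t)\ge\tfrac12\ln(1+e^{-Y_P})-o(1).$$

Part (i) contradicts (A). Part (ii) contradicts both halves of (B).

*Proof.* The constants $\eta$ and $N$ are now fixed, and $C$ may depend on them.

**The singularity on the arc.** Take $S_1\ll\eta'\ll\eta$. A particle in $R$ with $S\le S_1$ previously crossed the level $S=\eta'$. It did so at $x\le CS_1/\eta'$, because $xS$ is nearly constant. By (6) and Lemma 2, $Q$ was then as close to $BC_*$ as we wish, provided we take first $\eta'$, and then $S_1$ and $t$, small enough.

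By (11), $Q$ has since changed by $O(\eta'^{1/2}+\epsilon)$. Hence
$$Q\ge BC_*/2\quad\text{in }R\cap\{S\le S_1\}. \tag{13}$$
At boundary points with $0<|x|\le2$, therefore, $W_Y$ diverges like $S^{-1/2}$. At $x=0$ the same is true of $\partial_xW_Y$. The bound on $\omega$ follows from Lemma 1 and Proposition 4.

The sign in (13) persists in $R'\cap\mathcal N$. When a particle leaves $R$, at time $\tau_e$, we have $\nabla W=\alpha\nabla S+O(\epsilon)$ with $\alpha=-W_Y/J$. By (12), the vector $\nabla W-\alpha e^{2(\tau-\tau_e)}\nabla S$ obeys the same equation as $\nabla W$, so it remains $O(\epsilon)$. Consequently,
$$W_Y\ge\epsilon\,(C^{-1}S^{-1/2}-C)\quad\text{throughout }\mathcal N\cap\mathcal D. \tag{14}$$

**Transmission along the tangent characteristic.** Let $p$ lie on $x=\pi$, close to the upper boundary. On its $\ell_+$ side, $S$ attains the minimum $\Sigma(p)$ at a point $q\in\mathcal N$ where $c=0$. Below $q$ the side lies in $R$ or in the core, where $\nabla m$ is bounded. At a small distance $d$ below $q$ we therefore have $c\le Cd$ and $S\le\Sigma(p)+Cd^2$.

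Outside $\mathcal N$, $|W_Y|\le C\epsilon$ on this side. Integrating (14) gives
$$\partial_Yf_+(p)\ge C^{-1}\epsilon\ln\frac1{\Sigma(p)}-C\epsilon .$$
On $x=\pi$, oddness gives $V^Y=1+e^Y+2f_+$. Hence
$$\partial_YV^Y\ge C^{-1}\epsilon\ln\frac1\Sigma-C\epsilon\qquad\text{on }x=\pi. \tag{15}$$
So $\partial_YV^Y\to+\infty$ at the boundary. Since $V^Y$ is bounded and its derivative is bounded below, $V^Y$ has a finite limit there. This proves that $x_*$ is a singularity of $u$.

**The Lagrangian labels.** The line $x=\pi$ is invariant. Consider a particle on it that reaches $Y=-1$ at time $t'$. Before that time, Lemma 1 with $\gamma=\frac54$ and $T=t'$ gives $\dot y=\sinh2y+O(t'^{-4/5})$. Thus $\frac d{dt}e^{-2y}=-1+o(1)$, and its label satisfies
$$e^{-2b}=t'(1+e)(1+o(1)).$$
Now $S_0(-1,\pi)=1+e$, and $tS$ is conserved. So $e^{-2b}=tS\,(1+o(1))$ at all later times in $\mathcal D$. At the boundary, $S=1+e^{-Y_P}+O(\epsilon)$, which gives the formula for $b_*$.

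Because $\mathcal D$ is backward closed, the whole trajectory of each label $b<b_*(t)$ lies where the velocity is analytic. Hence $X$ and $u_L$ are analytic near $(ib,\pi)$, and $b_*$ is nonincreasing in $t$. The finite limits follow from the preceding paragraph.

Write $X=(iy(t,b),\pi)$ and $L=\ln\partial_by$. Then
$$\partial_tL=\partial_y\dot y=t^{-1}\partial_YV^Y .$$
By (15), $L$ is bounded below as $b\uparrow b_*$. Therefore $\partial_b\dot y=e^L\,\partial_y\dot y\to+\infty$, and $u_L$ is singular at $a_*$.

**Singularity of the map.** Let $E$ be the set of times at which $y(t,\cdot)$ is analytic at $b_*(t)$. For $t\in E$, put $L_*(t)=L(t,b_*(t))$.

Suppose that $t\in E$, that the monotone function $b_*$ is differentiable at $t$, and that $t+s\in E$ with $s>0$. Take $b$ just below $b_*(t+s)$. Since $L(t,\cdot)$ is Lipschitz,
$$L(t,b)=L_*(t)+O(s).$$
During $[t,t+s]$, the value of $\Sigma$ at this particle is at most its value at time $t$, which tends to zero with $s$. By (15), $[L(t+s,b)-L(t,b)]/s\to+\infty$. Letting $b\uparrow b_*(t+s)$, we conclude that
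$$\frac{L_*(t+s)-L_*(t)}{s}\to+\infty\qquad\text{as }s\downarrow0,\ t+s\in E .$$
A finite function on an arbitrary subset of the line has an infinite one-sided derivative only on a null set [17, Ch. IX, §4]. The points of $E$ isolated on the right are countable, and $b_*$ is differentiable almost everywhere. So $E$ is null. This completes (i) and (ii).

**The widths.** For every $\gamma>1$ and small $t$, Lemma 1 gives $\delta^{(1)}\ge\frac12\ln\frac1{\gamma^3t}$. The singularity on $x=0$ gives $\delta^{(1)}\le\frac12\ln\frac1t+O(\epsilon)$. Finally, $\delta_L^{(1)}\le b_*$ by (i). ∎

## 4. Concluding remarks

The argument suggested in [1] for (A) rests on the vorticity being infinite at every Eulerian singularity. That premise can fail in two ways. Particles arriving from infinity need not bring infinite vorticity: for (1) it stays bounded along the arc. And the velocity can be singular on a complex characteristic where the vorticity is finite, because the Biot–Savart law integrates the vorticity along such lines.

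The second mechanism also accounts for the gap in (iii). For the steady part alone, the particle on $x=\pi$ with label $\frac12\ln\frac1t+o(1)$ escapes at time $t$, and this matches the Eulerian width of the unsteady flow. Any $B>0$ places a singular characteristic in that particle's path. The resulting lower bound on the gap does not depend on $B$.

Viewed as a flow independent of $x_3$, (1) also rules out the three-dimensional version of the picture, which was left open in [1].

The theorem has three limitations.

* It concerns short times and widths in the $x_1$ direction. The inequality between the isotropic widths measured in [1] remains unproved.
* We have not shown that $a_*$ is the nearest Lagrangian singularity, nor that the exceptional null set of times for $X$ is empty.
* It does not contradict the evidence of infinite vorticity for the particular flows of [1,4–7].

For those flows, it would be worth testing whether the nearest Lagrangian singularities also lie on tangent characteristics. The exponent reported in [1] was too uncertain to exclude a bounded displacement.
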